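\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\SAlg}{SAlg}

\newcommand{\Cob}{\mathrm{2Cob}^{\mathrm{ext}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
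\newcommand{\md}{\mathrm{mid}}

\title[Gluing along circles and in dimension three]{Gluing along circles and in dimension three in decategorified Heegaard Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manion proved a graded gluing theorem over $\Z$ for the decategorified bordered sutured Heegaard Floer invariants of surfaces glued along intervals. We prove a gluing theorem along arbitrary compact $1$-manifolds, with signs and gradings, over any commutative ring and with coefficients in a local system of any finite rank. In particular we obtain an open-closed TQFT over $\Z$ defined on all open-closed cobordisms. The gluing isomorphisms are canonical and commute with maps that we assign to $3$-dimensional cobordisms with corners. The result is a once-extended TQFT whose numerical invariant is Reidemeister torsion. Its $3$-dimensional part involves an admissibility condition and a determinant line, and we show that neither can be dropped.
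\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bordered sutured Heegaard Floer theory \cite{Zarev} assigns to a sutured surface $\Sigma$ an algebra whose decategorification is $\wedge^*H_1(\Sigma,S_+)$. Each interval in $S_+$ gives an action of $\Z[E]/(E^2)$ on this group. Building on \cite{ManionRouquier,ManionDHA}, Manion \cite[Theorem 1.2]{ManionSigns} showed that, after suitable degree and parity shifts $(\delta,\pi)$, the resulting bimodules $\Zb^{S_+}_{\delta,\pi}(\Sigma)$ turn gluing along intervals into tensor product. They define a symmetric monoidal functor from the open sector of the open-closed cobordism category $\Cob$ of \cite{LaudaPfeiffer} to the category $\SAlg_\Z$ of $\Z$-graded super rings and isomorphism classes of $\Q$-graded bimodules.

Two later papers go further. In \cite{ManionEF}, Manion treats circles by enlarging the groups to $\wedge^*H_1(\Sigma,P)$, where $P$ has one point in each component of $S_+$, and letting two odd operators $E,F$ act for each circle. This gives a functor on all of $\Cob$ over $\F_2$. Over $\Z$ it gives functors on two proper subcategories, and no parity shift valid for all cobordisms is found there. Manion and Rutter \cite{ManionRutter} assign maps, defined up to sign, to $3$-dimensional sutured cobordisms. Their theory glues along surfaces but not along $1$-manifolds, and it excludes closed components.

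In this paper we remove the restriction on the gluing $1$-manifold over $\Z$, and we combine the two kinds of gluing in one theory with exact signs and twisted coefficients.

Fix a commutative ring $R$. A \emph{decoration} of a manifold consists of a local system $L$ of finitely generated free $R$-modules and a possibly empty region $D$ in the part of the boundary that is not used for gluing; see Section~\ref{sec:Surfaces}. The case $D=\varnothing$, $L=R=\Z$ is that of $\Cob$. To a decorated $1$-manifold $M$ we assign a graded superalgebra $A(M)$, which is a tensor product over the components of $M$. If $L$ has rank one, then an interval missing $D$ contributes $R[E]/(E^2)$, and a circle with monodromy $t$ contributes
\begin{equation}\label{eq:CircleAlgebra}
R\langle E,F\rangle/\bigl(E^2,\ F^2,\ EF+FE-(t-1)\bigr),\qquad \deg E=-1,\quad \deg F=1.
\end{equation}
To a decorated cobordism $\Sigma\colon M_1\to M_2$ we assign a $\Z$-graded bimodule $\Zb(\Sigma)$ over $(A(M_2),A(M_1))$. Let $P_i$ consist of one point in each component of $M_i$ that misses $D$, and put $P=P_1\sqcup P_2$. If $H_0(\Sigma,D\cup P;L)$ is free, as it is over a field or for constant coefficients, then
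\begin{equation}\label{eq:StateSpace}
\Zb(\Sigma)\cong\det\bigl(H_0(\Sigma,D\cup P;L)\oplus H_0(P_1;L)\bigr)^*\otimes\wedge^*H_1(\Sigma,D\cup P;L).
\end{equation}

\begin{theorem}\label{thm:Gluing}
For all decorated cobordisms
\[
M_3\xleftarrow{\ \Sigma'\ }M_2\xleftarrow{\ \Sigma\ }M_1,
\]
with circles and intervals allowed in each $M_i$, there is a canonical isomorphism
\[
\mu\colon\Zb(\Sigma')\otimes_{A(M_2)}\Zb(\Sigma)\longrightarrow\Zb(\Sigma'\circ\Sigma)
\]
of graded bimodules. There are also canonical isomorphisms $A(M)\cong\Zb(\id_M)$ and $\Zb(\Sigma_1)\otimes_R\Zb(\Sigma_2)\cong\Zb(\Sigma_1\sqcup\Sigma_2)$. The map $\mu$ is associative and unital. The disjoint union isomorphism is associative, symmetric and compatible with $\mu$. Both are natural for isomorphisms of decorated surfaces, and isotopic isomorphisms act in the same way on $\Zb$.
\end{theorem}

Theorem~\ref{thm:Gluing} implies \cite[Theorem 1.2]{ManionSigns} for all of the shifts considered there. These depend on parameters $A_1,\dots,A_4\in\Q$ and $N_1,\dots,N_4\in\Z/2\Z$; we recall them in Section~\ref{sec:CorollaryProof}. Write $U(\psl(1|1))$ for the ring \eqref{eq:CircleAlgebra} with $R=\Z$ and $t=1$.

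\begin{corollary}\label{cor:OpenClosed}
The open TQFT $\Zb^{S_+}_{\delta,\pi}$ extends to a symmetric monoidal functor $\Cob\to\SAlg_\Z$ sending the circle to $U(\psl(1|1))$ if and only if $A_3=2A_1-1$ and $N_2=1$.
\end{corollary}

The parameters $A_3$ and $N_2$ affect only closed components. So each of Manion's open TQFTs extends once its closed components are renormalized.

\begin{example}
After rescaling, \eqref{eq:CircleAlgebra} is the $U_q(\gl(1|1))$ relation $EF+FE=(K-K^{-1})/(q-q^{-1})$ with $t=K^2$. Actions with $EF+FE\neq0$ are raised as a goal in \cite{ManionEF}; Theorem~\ref{thm:Gluing} supplies them, with gluing, at the decategorified level. For a closed connected surface of genus $g$ and a nontrivial $L$ of rank one over a field, \eqref{eq:StateSpace} has dimension $2^{2g-2}$, like the generic state spaces of \cite{Mikhaylov,GeerYoung}.
\end{example}

Now let $Y\colon\Sigma_0\Rightarrow\Sigma_1$ be a decorated $3$-dimensional cobordism with corners between two surfaces $M_1\to M_2$. Call $Y$ \emph{admissible} if
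\begin{equation}\label{eq:Admissible}
H_0(Y,\Sigma_0\cup D;L)=0\qquad\text{and}\qquad H^3(Y,\Sigma_1\cup D;L^*)=0.
\end{equation}
By Poincar\'e--Lefschetz duality the second group is $H_0(Y,\partial Y\setminus(\Sigma_1\cup D);L^*)$. Thus the following are admissible:
\begin{itemize}
\item cobordisms in which every component meets $\Sigma_0$;
\item the sutured cobordisms of \cite{ManionRutter}, with $D=R^+$;
\item connected cobordisms, closed or not, with a nontrivial $L$ of rank one over a field.
\end{itemize}
Let $\lambda(Y)$ be the determinant line of $C_*(Y,\Sigma_1\cup D;L)$, placed in the degree given by the Euler characteristic of this complex. For $L=R=\Z$, a generator of $\lambda(Y)$ is a homology orientation. We write $\bullet$ for gluing along surfaces and $\circ$ for gluing along $M\times[0,1]$.

\begin{theorem}\label{thm:ThreeD}
Each admissible $Y\colon\Sigma_0\Rightarrow\Sigma_1$ determines a bimodule map of degree zero
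\[
\Zb(Y)\colon\lambda(Y)\otimes_R\Zb(\Sigma_0)\longrightarrow\Zb(\Sigma_1),
\]
natural for isomorphisms of decorated cobordisms. Admissibility is preserved by $\bullet$, $\circ$ and $\sqcup$, and $\lambda$ is canonically multiplicative under all three. For $o\in\lambda(Y)$ and $o'\in\lambda(Y')$ the following hold.
\begin{enumerate}
\item $\Zb(Y'\bullet Y)(o'\otimes o\otimes z)=\Zb(Y')\bigl(o'\otimes\Zb(Y)(o\otimes z)\bigr)$.
\item $\Zb(Y'\circ Y)\bigl(o'\otimes o\otimes\mu(z'\otimes z)\bigr)=(-1)^{|o||z'|}\mu\bigl(\Zb(Y')(o'\otimes z')\otimes\Zb(Y)(o\otimes z)\bigr)$, and the same formula holds for disjoint unions.
\item If $Y$ is the mapping cylinder of an isomorphism $\psi$, then $\lambda(Y)=R$ and $\Zb(Y)$ is the action of $\psi$.
\item Suppose $\Sigma_0=\Sigma_1=\varnothing$. If $H_*(Y,D;L)=0$, then $\Zb(Y)\colon\lambda(Y)\to R$ is the canonical trivialization, that is, the Reidemeister torsion of $(Y,D;L)$. If $R$ is a field and $H_*(Y,D;L)\neq0$, then $\Zb(Y)=0$.
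\end{enumerate}
\end{theorem}

By a once-extended TQFT we mean the structure given by Theorems~\ref{thm:Gluing} and~\ref{thm:ThreeD} together. One might hope to keep the original groups on surfaces with $S_+$ circles, to allow all $3$-dimensional cobordisms, or to dispense with $\lambda$. Each of these is impossible.

\begin{proposition}\label{prop:Constraints}
Let $L=R=\Z$.
\begin{enumerate}
\item The groups $\wedge^*H_1(\Sigma,S_+)$ do not satisfy the tensor product formula for gluing along a circle, for any choice of rings, actions and shifts.
\item It is impossible to assign a homogeneous bimodule map $\Zb(\Sigma_0)\to\Zb(\Sigma_1)$ to every isomorphism class of cobordisms $Y$ so that mapping cylinders act invertibly and $\bullet$ and $\circ$ are respected up to sign.
\item It is impossible to choose generators $o_Y\in\lambda(Y)$, for admissible $Y$, so that the maps $\Zb(Y)(o_Y\otimes-)$ depend only on the isomorphism class of $Y$ and respect $\bullet$.
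\end{enumerate}
\end{proposition}

\medskip
\noindent\textbf{Comparing with earlier work.} The groups $\wedge^*H_1(\Sigma,P)$ and the use of two odd operators for a circle are due to Manion \cite{ManionEF}. His shifts treat incoming and outgoing circles alike. The line in \eqref{eq:StateSpace} counts only incoming base points, which is why it has an integral degree and hence a parity. In place of the case analysis of \cite{ManionSigns} we use one Mayer--Vietoris sequence. A categorified open TQFT has been constructed by Shende and Zhou \cite{ShendeZhou}.

The maps $\Zb(Y)$ descend from the Frohman--Nicas TQFT \cite{FrohmanNicas,Kerler}. Our formula \eqref{eq:Transfer} is a variant of Lescop's Alexander function \cite{Lescop}, which Florens and Massuyeau \cite{FlorensMassuyeau} made into a functor, defined up to units, for connected surfaces and abelian coefficients. Remark~\ref{rem:ManionRutter} makes the comparison with \cite{ManionRutter}. L\'opez-Neumann \cite{LopezNeumann} obtains twisted torsions of sutured manifolds from exterior algebras by a different method.

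Non-semisimple TQFTs built from ribbon or spherical categories over a field \cite{BCGP,DeRenzi,CGPV,RunkelWang} also use admissibility conditions, and \eqref{eq:Admissible} is a homological counterpart of these. The theory of \cite{BCGP} recovers abelian Reidemeister torsion, and those of \cite{DeRenzi} are once-extended. We do not identify $\Zb$ with any of these theories. In particular, we make no claim about the conjectures in \cite{ManionSigns,ManionEF} concerning the Geer--Young TQFT.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:Preliminaries} defines the algebras and bimodules, first for chain complexes and then for surfaces. Section~\ref{sec:Gluing} contains the gluing lemma and the proofs of Theorem~\ref{thm:Gluing} and Corollary~\ref{cor:OpenClosed}. Theorem~\ref{thm:ThreeD} is proved in Section~\ref{sec:ThreeD}, and Proposition~\ref{prop:Constraints} in Section~\ref{sec:Constraints}.

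\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Decorated surfaces and cobordisms}\label{sec:Surfaces}

All manifolds are compact and oriented, and all local systems have finitely generated free fibers.

\begin{definition}
A \emph{decorated $1$-manifold} is an ordered disjoint union $M$ of standard intervals and circles, with a local system $L$ and a subset $D_M\subset\partial M$.

A \emph{decorated cobordism} $\Sigma\colon M_1\to M_2$ is an open-closed cobordism with a local system extending those on the $M_i$, and with a compact $1$-manifold $D_\Sigma\subset\partial_f\Sigma$ such that $D_\Sigma\cap M_i=D_{M_i}$. Here the free boundary $\partial_f\Sigma$ is the closure of $\partial\Sigma\setminus(M_1\sqcup M_2)$.

A \emph{decorated $3$-dimensional cobordism} $Y\colon\Sigma_0\Rightarrow\Sigma_1$ is a $3$-manifold with corners whose boundary is divided into $-\Sigma_0$, $\Sigma_1$, the vertical faces $M_i\times[0,1]$, and a free part $\partial_fY$. It carries a local system that extends those on the $\Sigma_i$ and is pulled back from $M_i$ on the vertical faces. It also carries a compact subsurface $D_Y\subset\partial_fY$ meeting the other faces in $D_{\Sigma_0}$, $D_{\Sigma_1}$ and $D_{M_i}\times[0,1]$.
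\end{definition}

Isomorphisms are orientation-preserving diffeomorphisms that preserve $D$, covered by isomorphisms of local systems, and equal to the identity on the non-free boundary. We drop the subscript from $D$. For $X=M$ or $X=\Sigma$, let $C(X)=C_*(X,D;L)$ be the complex of normalized singular chains.

Let $P\subset M$ consist of the standard interior base point of each component that misses $D$. Let $B(M)\subset C(M)$ be the subcomplex supported on $P$, on the standard loop in each circle, and on the standard path across each interval with both ends in $D$. It has the form
\[
B(M)=\bigl(H_1(M,D\cup P;L)\xrightarrow{\ \partial\ }H_0(P;L)\bigr),
\]
and its inclusion in $C(M)$ is a quasi-isomorphism. On a circle, $\partial$ is the monodromy minus the identity.

\subsection{Actions on exterior powers}

The algebras and bimodules below are $\Z$-graded, parity is degree modulo $2$, and we use the Koszul sign rule. For a finitely generated free module $V$, the top exterior powers $\det V$ and $\det V^*$ lie in degrees $\rk V$ and $-\rk V$.

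\begin{definition}
A \emph{boundary complex} is a map $B=(\partial\colon B_1\to B_0)$ of finitely generated free modules. The algebra $A(B)$ is generated by elements $E_\phi$ of degree $-1$ and $F_b$ of degree $1$, depending linearly on $\phi\in B_0^*$ and $b\in B_1$, subject to
\[
E_\phi^2=F_b^2=0,\qquad E_\phi F_b+F_bE_\phi=\phi(\partial b).
\]
\end{definition}

The algebra of a direct sum is the super tensor product of the algebras of the summands.

\begin{definition}
A \emph{cospan} from $B$ to $B'$ is a chain complex $C$ in degrees $\geq0$, with $H_0(C)$ finitely generated, together with injective chain maps $B'\to C$ and $B\to C$. A \emph{frame} of $C$ is a finitely generated free module $V$ with a map $V\to C_0$ such that the resulting map
\[
\rho\colon U:=B_0'\oplus V\oplus B_0\longrightarrow C_0
\]
is onto $H_0(C)$. Given a frame, put
\begin{align*}
N_V(C)&=\{(c,u)\in(C_1/\partial C_2)\oplus U:\partial c=\rho(u)\},\\
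\Oc_V(C)&=\wedge^*(V\oplus B_0)^*\otimes\wedge^*N_V(C),\\
\Oc^{\tp}_V(C)&=\det(V\oplus B_0)^*\otimes\wedge^*N_V(C).
\end{align*}
\end{definition}

Thus $\Oc_V(C)$ is the exterior algebra on $(V\oplus B_0)^*$, in degree $-1$, and $N_V(C)$, in degree $1$. It has two families of odd derivations, all of which anticommute. For a linear functional $\phi$ on $N_V(C)$, let $\iota_\phi$ be the derivation that equals $\phi$ on $N_V(C)$ and vanishes on $(V\oplus B_0)^*$. This applies to $\phi\in U^*$, and to a functional on a summand of $U$ extended by zero. For $v\in V$, let $\kappa_v$ be the derivation that is evaluation at $v$ on $(V\oplus B_0)^*$ and vanishes on $N_V(C)$. An element $b$ of $B_1$ or $B_1'$ gives an element $\hat b=(b,\partial b)$ of $N_V(C)$, with $\partial b$ placed in $B_0$ or $B_0'$ respectively.

\begin{definition}
Let
\[
\Zb_V(C)=\Oc_V^{\tp}(C)\Big/\sum_{\phi\in V^*}\iota_\phi\,\Oc^{\tp}_V(C).
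\]
The algebra $A(B')$ acts on the left, and $A(B)$ on the right, by
\begin{equation}\label{eq:Actions}
E_\phi z=\iota_\phi z,\qquad F_bz=\hat bz,\qquad zE_\phi=-(-1)^{|z|}\iota_\phi z,\qquad zF_b=z\hat b.
\end{equation}
\end{definition}

The operator $\iota_\phi$ and left multiplication by $\hat b$ have anticommutator $\phi(\partial b)$ if $\phi$ and $b$ belong to the same boundary complex. They anticommute if $\phi\in V^*$, or if $\phi$ and $b$ belong to opposite ends of the cospan. Hence \eqref{eq:Actions} descends to $\Zb_V(C)$ and defines a bimodule.

\begin{lemma}\label{lem:Frame}
Let $V$ be a frame, let $W$ be free with basis $w_1,\dots,w_r$, and let $W\to C_0$ be any map. The operator
\[
r_W=\prod_i\iota_{w_i^*}\kappa_{w_i}
\]
is independent of the basis and induces a bimodule isomorphism $\Zb_{V\oplus W}(C)\to\Zb_V(C)$. Moreover $r_Wr_{W'}=r_{W\oplus W'}$.
\end{lemma}

\begin{proof}
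The operator $r_W$ has degree zero. A change of basis multiplies it by a determinant and by the inverse of that determinant. Since $V$ is a frame, the sequence
\[
0\to N_V(C)\to N_{V\oplus W}(C)\to W\to0
\]
is exact. Choose lifts $\gamma_i$ of the $w_i$. Then $\Oc_{V\oplus W}(C)$ is obtained from $\Oc_V(C)$ by adjoining the odd variables $w_i^*$ and $\gamma_i$, and $r_W$ extracts the coefficient of $\prod_iw_i^*\gamma_i$. So $r_W$ maps $\Oc^{\tp}_{V\oplus W}(C)$ onto $\Oc^{\tp}_V(C)$, with kernel the sum of the images of the $\iota_{w_i^*}$. It commutes with $\iota_\phi$ for $\phi\in U^*$ and with multiplication by each $\hat b$. This proves the first assertion, and the second is immediate.
\end{proof}

For frames $V_1$ and $V_2$, let $c_{21}$ be the composite isomorphism $\Zb_{V_1}\leftarrow\Zb_{V_1\oplus V_2}\to\Zb_{V_2}$. Computing in $V_1\oplus V_2\oplus V_3$ gives $c_{32}c_{21}=c_{31}$, and hence $c_{11}=\id$. We use these maps to identify all the $\Zb_V(C)$ with one bimodule $\Zb(C)$. Each $r_W$ then becomes the identity, as one sees by computing in $V\oplus W\oplus V$ and using $c_{11}=\id$. A construction is therefore independent of frames as soon as it commutes with the maps $r_W$.

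A \emph{map of cospans} is a chain map commuting with the maps from $B$ and $B'$.

\begin{lemma}\label{lem:Push}
A map of cospans $f\colon C\to\bar C$ that is onto on $H_0$ induces a bimodule map $f_*\colon\Zb(C)\to\Zb(\bar C)$, functorially in $f$. If $f$ is a quasi-isomorphism, then $f_*$ is an isomorphism. Two such maps induce the same $f_*$ if they are related by a chain homotopy vanishing on $B$ and $B'$.
\end{lemma}

\begin{proof}
A frame $V$ of $C$ gives a frame of $\bar C$, and $f$ induces a map $N_V(C)\to N_V(\bar C)$ over $U$. This defines $f_*$, compatibly with the $r_W$. The second assertion follows from the five lemma and the exact sequence
\[
0\to H_1(C)\to N_V(C)\to U\to H_0(C)\to0.
\]
For the third, the homotopy is a map of cospans out of the cylinder on $C$ relative to the images of $B$ and $B'$. The two inclusions of $C$ in this cylinder are sections of the same quasi-isomorphism, so they induce the same map.
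\end{proof}

\subsection{The bimodule of a surface}

For $\Sigma\colon M_1\to M_2$, the complex $C(\Sigma)$ is a cospan from $B(M_1)$ to $B(M_2)$. We define
\[
A(M)=A(B(M)),\qquad\Zb(\Sigma)=\Zb(C(\Sigma)).
\]
Suppose that $H_0(\Sigma,D\cup P;L)$ is free, and choose a frame $V$ mapping isomorphically to it. Every element of $N_V$ then has zero $V$-component. Hence $N_V=H_1(\Sigma,D\cup P;L)$ and $\iota_\phi=0$ for $\phi\in V^*$, which proves \eqref{eq:StateSpace}.

\section{A gluing theorem for circles and intervals}\label{sec:Gluing}

\subsection{The main gluing lemma}

Let $C$ be a cospan from $B$ to $B'$, and let $C'$ be a cospan from $B'$ to $B''$. Their pushout $C'\cup C=(C'\oplus C)/B'$ is a cospan from $B$ to $B''$. Frames $V'$ and $V$ give it the frame
\[
V''=V'\oplus B_0'\oplus V.
\]
There are evident algebra maps from $\Oc_{V'}(C')$ and $\Oc_V(C)$ to $\Oc_{V''}(C'\cup C)$. Since
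\[
V''\oplus B_0=(V'\oplus B_0')\oplus(V\oplus B_0),
\]
the product $z'z$ of elements of $\Oc^{\tp}_{V'}(C')$ and $\Oc^{\tp}_V(C)$ lies in $\Oc^{\tp}_{V''}(C'\cup C)$.

\begin{lemma}\label{lem:MainGluing}
The product $z'\otimes z\mapsto z'z$ induces a bimodule isomorphism
\[
\mu\colon\Zb(C')\otimes_{A(B')}\Zb(C)\longrightarrow\Zb(C'\cup C).
\]
It is independent of frames, associative, and natural for the maps of Lemma~\ref{lem:Push}.
\end{lemma}

\begin{proof}
The module $N_V(C)$ is the first homology of the complex
\[
\cdots\to C_2\to C_1\oplus U\xrightarrow{\ \partial-\rho\ }C_0.
\]
The corresponding complex for $C'\cup C$ is the quotient of the direct sum of those for $C'$ and $C$ by an antidiagonal copy of $B_1'\oplus B_0'\to B_0'$, $(b,v)\mapsto\partial b-v$. This last complex has $H_0=0$ and $H_1\cong B_1'$. We obtain an exact sequence
\[
B_1'\xrightarrow{\ b\mapsto(\hat b,-\hat b)\ }N_{V'}(C')\oplus N_V(C)\longrightarrow N_{V''}(C'\cup C)\longrightarrow0.
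\]
The exterior algebra of a quotient module is the quotient of the exterior algebra by the ideal that the relations generate. Therefore the product map
\[
\Oc^{\tp}_{V'}(C')\otimes_R\Oc^{\tp}_V(C)\longrightarrow\Oc^{\tp}_{V''}(C'\cup C)
\]
is onto, and its kernel is spanned by the elements $z'F_b\otimes z-z'\otimes F_bz$ with $b\in B_1'$.

It remains to match the other relations. For $\phi\in V'^*$ we have $\iota_\phi(z'z)=(\iota_\phi z')z$, and for $\phi\in V^*$ we have $\iota_\phi(z'z)=(-1)^{|z'|}z'\iota_\phi z$. These give the relations defining $\Zb(C')$ and $\Zb(C)$. For $\phi\in B_0'^*$, the Leibniz rule and \eqref{eq:Actions} give
\[
(-1)^{|z'|}\iota_\phi(z'z)=z'(E_\phi z)-(z'E_\phi)z.
\]
These are the remaining relations in the tensor product over $A(B')$. So $\mu$ is well defined and bijective.

The derivations giving the action of $A(B'')$ vanish on the image of $\Oc_V(C)$, and those giving the action of $A(B)$ vanish on the image of $\Oc_{V'}(C')$. By the Leibniz rule, $\mu$ is a bimodule map. For the same reason it commutes with $r_W$ in each variable. Naturality is clear, and associativity is associativity of the product.
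\end{proof}

The same product gives an isomorphism
\begin{equation}\label{eq:Sum}
\Zb(C)\otimes_R\Zb(\bar C)\cong\Zb(C\oplus\bar C)
\end{equation}
for any two cospans, because frames and the modules $N_V$ add. The algebras $\Oc$ are associative and supercommutative. So \eqref{eq:Sum} is associative and symmetric, and it commutes with $\mu$ up to the Koszul interchange of the two middle factors.

Regard $B$ as a cospan from $B$ to itself, with the zero frame. Choose a basis $v_1,\dots,v_r$ of $B_0$, and use superscripts to distinguish the two copies of $B_0$ in $U$. Put
\[
\sigma_i=(0,v_i^{\inn}-v_i^{\out})\in N_0(B),\qquad 1_B=\prod_iv_i^*\sigma_i\in\Zb(B).
\]
The element $1_B$ has degree zero and is independent of the basis.

\begin{lemma}\label{lem:Unit}
The map $a\mapsto a1_B$ is a bimodule isomorphism $A(B)\to\Zb(B)$. For a cospan $C$ from $B$ to $B'$ and $z\in\Zb(C)$, we have $\mu(1_{B'}\otimes z)=z=\mu(z\otimes1_B)$.
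\end{lemma}

\begin{proof}
We have $E_\phi1_B=1_BE_\phi$ because the two components of each $\sigma_i$ are opposite. We have $F_b1_B=1_BF_b$ because $\hat b^{\out}-\hat b^{\inn}$ lies in the span of the $\sigma_i$. So the map is a bimodule map. If $(b_j)$ is a basis of $B_1$, then the $\hat b_j^{\out}$ and the $\sigma_i$ form a basis of $N_0(B)$. The ordered monomials in the $F_{b_j}$ followed by the $E_{v_i^*}$ span $A(B)$, and up to sign they map to the monomial basis of $\Zb(B)$. Hence the map is bijective.

In each of the two products, the frame of the pushout contains an additional middle copy of $B_0'$ or $B_0$. Write $\tilde z$ for the image of $z$ under the inclusion $\Oc_V(C)\subset\Oc_{V\oplus\md}(C)$. On $N_V(C)$, this inclusion differs from the map used to form the product by elements in the span of the $\sigma_i$, and these are killed by $\prod_i\sigma_i$. For the left unit it follows that
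\[
1_{B'}z=\tilde z\prod_i(v_i^{\md})^*\sigma_i,\qquad\sigma_i=(0,v_i^{\md}-v_i^{\out}).
\]
For the right unit we must also interchange the odd variables $(v_i^{\md})^*$ and $(v_i^{\inn})^*$, at the cost of one sign for each $i$. This gives
\[
z1_B=\tilde z\prod_i(v_i^{\md})^*(-\sigma_i),\qquad-\sigma_i=(0,v_i^{\md}-v_i^{\inn}).
\]
In both cases $r_{\md}$ returns $z$, by its description in the proof of Lemma~\ref{lem:Frame}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Gluing}}

\begin{proof}[Proof of Theorem~\ref{thm:Gluing}]
The inclusion $B(M_2)\subset C(M_2)$ is a quasi-isomorphism. By Mayer--Vietoris, so is the map
\[
C(\Sigma')\cup C(\Sigma)\longrightarrow C(\Sigma'\circ\Sigma).
\]
We define $\mu$ by composing the isomorphism of Lemma~\ref{lem:MainGluing} with the one that this map induces by Lemma~\ref{lem:Push}. It is associative and natural by Lemma~\ref{lem:MainGluing}. Disjoint unions are handled by \eqref{eq:Sum}.

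A homotopy that is stationary on the $M_i$ gives a homotopy of normalized chains vanishing on the $B(M_i)$. So isotopic isomorphisms act in the same way, by Lemma~\ref{lem:Push}. Finally, the quasi-isomorphisms of cospans
\[
C(M\times[0,1])\to C(M)\leftarrow B(M)
\]
and Lemma~\ref{lem:Unit} identify $\Zb(\id_M)$ with $A(M)$. A collar isomorphism $\id_{M_2}\circ\Sigma\cong\Sigma$ is homotopic, relative to source and target, to the map that collapses the cylinder. The same holds for $\Sigma\circ\id_{M_1}$. Unitality therefore follows from Lemma~\ref{lem:Unit}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:OpenClosed}}\label{sec:CorollaryProof}

Let $\Sigma\colon M_1\to M_2$ be a morphism of $\Cob$. Write $S_+=M_1\sqcup M_2$, $S_-=\partial_f\Sigma$ and $h=\rk H_1(\Sigma,S_+)$. Let $n_i$ be the number of intervals in $M_i$, let $s$ be the number of circles in $S_+$, and let $c$ be the number of closed components of $\Sigma$. Let $k_\pm$ be the number of non-closed components whose whole boundary lies in $S_\pm$. The bimodule $\Zb^{S_+}_{\delta,\pi}(\Sigma)$ of \cite{ManionSigns} is $\wedge^*H_1(\Sigma,S_+)$, tensored on the left with a line of degree $\delta$ and parity $\pi$, where
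\begin{align*}
\delta&=-A_1h+(A_1-1)k_-+A_2k_++A_3c+\tfrac{A_1-1}{2}(n_1+n_2)+A_4s,\\
\pi&=h+N_1k_++N_2c+N_3(n_1+n_2)+N_4s.
\end{align*}
An outgoing interval acts by contraction from the left with the corresponding component of $\partial\colon H_1(\Sigma,S_+)\to H_0(S_+)$, and an incoming interval by contraction from the right. These are the actions \eqref{eq:Actions}. In this subsection only, parity is independent of degree, and signs are governed by parity.

\begin{proof}[Proof of Corollary~\ref{cor:OpenClosed}]
Take $L=R=\Z$. Let $\Sigma^\circ$ be the decorated cobordism obtained by removing the circles from the source and target of $\Sigma$ and placing them in $D$. By \eqref{eq:StateSpace}, $\Zb(\Sigma^\circ)$ is $\wedge^*H_1(\Sigma,S_+)$ tensored with a line of degree and parity $-(c+k_-+n_1)$. Put $e=\chi(\Sigma)-n_2$. Computing $\chi(\Sigma,S_+)$ from homology gives
\[
e=2c+k_-+k_+-h+n_1.
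\]
Substituting for $h$, we find that $\Zb^{S_+}_{\delta,\pi}(\Sigma)$ is $\Zb(\Sigma^\circ)$ tensored with a line of degree and parity
\begin{align*}
\delta'&=A_1e+\tfrac{A_1-1}{2}(n_2-n_1)+(A_3-2A_1+1)c+(A_2-A_1)k_++A_4s,\\
\pi'&=e+N_3(n_2-n_1)+(N_2+1)c+(N_1+1)k_++N_4s.
\end{align*}
The quantities $e$ and $n_2-n_1$ are additive under all compositions and disjoint unions, and they vanish on permutation cobordisms. The quantities $c$, $k_+$ and $s$ are additive under composition along intervals. Thus Theorem~\ref{thm:Gluing} recovers \cite[Theorem 1.2]{ManionSigns} for all values of the parameters.

Suppose that $A_3=2A_1-1$ and $N_2=1$. For any morphism $\Sigma$ of $\Cob$, take $D=\varnothing$ and tensor $\Zb(\Sigma)$ with a line of degree $A_1e+\frac{A_1-1}{2}(n_2-n_1)$ and parity $e+N_3(n_2-n_1)$. By Theorem~\ref{thm:Gluing} and additivity, the resulting bimodules respect composition, identities and disjoint unions. By Lemma~\ref{lem:Unit}, a permutation cobordism is sent to the bimodule of the corresponding permutation of tensor factors. We thus have a symmetric monoidal functor. On the open sector $\Sigma^\circ=\Sigma$ and $k_+=s=0$, so this functor restricts to $\Zb^{S_+}_{\delta,\pi}$.

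Conversely, suppose that an extension sends the circle to $A=U(\psl(1|1))$. The torus is the categorical dimension of the circle, and symmetric monoidal functors preserve dimensions. The dimension of $A$ in $\SAlg_\Z$ is $A\otimes_{A\otimes A^{\mathrm{op}}}A$, which equals $A$ because $A$ is supercommutative. Its lowest part is odd and has degree $-1$. The lowest part of $\Zb^{S_+}_{\delta,\pi}(T^2)$ has parity $N_2$ and degree $A_3-2A_1$. Hence $N_2=1$ and $A_3=2A_1-1$.
\end{proof}

\section{Three-dimensional cobordisms}\label{sec:ThreeD}

The map $\Zb(Y)$ will be a pushforward from $\Sigma_0$ to $Y$, followed by a transfer from $Y$ to $\Sigma_1$. We construct the transfer for chain complexes.

\subsection{Determinant lines}

We use the determinant functor of Knudsen and Mumford \cite{KnudsenMumford,Knudsen}. It assigns a graded invertible module $\Det Q$ to each perfect complex $Q$ and extends the top exterior power of projective modules. Quasi-isomorphisms induce isomorphisms of these lines, functorially, and homotopic maps induce the same isomorphism. A short exact sequence $0\to Q'\to Q\to Q''\to0$ gives an additivity isomorphism $\Det Q'\otimes\Det Q''\cong\Det Q$. It is natural for quasi-isomorphisms of short exact sequences, associative, and commutative with the Koszul sign. An acyclic complex has a canonical generator of its determinant line.

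Call a complex $K$ \emph{short} if it consists of finitely generated free modules in degrees $0$, $1$ and $2$. Choose generators of $\Det R[i]$ for $i=0,1,2$. For short $K$, additivity then gives an identification
\[
\Det K=\det K_0\otimes\det K_1^*\otimes\det K_2,
\]
under which the additivity isomorphisms are wedge products with Koszul signs. An \emph{elementary} complex is $Rw\xrightarrow{1}Rw$ in degrees $1,0$ or in degrees $2,1$. We choose the generators for $i=1$ and then $i=2$ so that the canonical generators for these two complexes are, respectively,
\begin{equation}\label{eq:Normalization}
-w\otimes w^*\qquad\text{and}\qquad w^*\otimes w.
\end{equation}

\subsection{Transfer maps}

Call an inclusion of cospans $j\colon G\subset C$ \emph{thin} if there is a quasi-isomorphism from a short complex to $C/G$. For thin $j$ we will define a bimodule map
\[
j^!\colon\Det(C/G)\otimes\Zb(C)\longrightarrow\Zb(G).
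\]

First suppose that $K=C/G$ is itself short. Let $\hat C\subset C$ be the preimage of $K_0\oplus K_1$. Choose a frame $V$ of $G$ and a lift $K_0\to C_0$. Then $V\oplus K_0$ is a frame of both $\hat C$ and $C$. Writing $\hat N=N_{V\oplus K_0}(\hat C)$, we have exact sequences
\[
0\to N_V(G)\to\hat N\to K_1\to0,\qquad K_2\xrightarrow{\ d\ }\hat N\to N_{V\oplus K_0}(C)\to0.
\]
The map $\hat N\to K_1$ sends $(c,u)$ to the class of $c$, and it is onto because $V$ is a frame. The map $d$ sends $y$ to $(\partial\tilde y,0)$, where $\tilde y\in C_2$ is any lift. Functionals on $K_1$ now give derivations $\iota$ of $\Oc_{V\oplus K_0}(\hat C)$. Extend $\kappa$, $\iota$ and $d$ multiplicatively to exterior powers, and define
\begin{equation}\label{eq:Transfer}
j^!(x\otimes\xi\otimes y\otimes z)=\kappa_x\,\iota_\xi\,(dy\cdot\hat z).
\end{equation}
Here $x\in\det K_0$, $\xi\in\det K_1^*$, $y\in\det K_2$, and $\hat z\in\Oc^{\tp}_{V\oplus K_0}(\hat C)$ is a lift of $z$.

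\begin{lemma}\label{lem:ShortTransfer}
Formula \eqref{eq:Transfer} defines a bimodule map of degree zero, independent of the choices.
\end{lemma}

\begin{proof}
Since $\xi$ has top degree, $\iota_\xi$ maps $\wedge^*\hat N$ into $\wedge^*N_V(G)$. So the right side lies in $\Oc^{\tp}_V(G)$, and it has the correct degree. Multiplication by $dy$ kills the ideal generated by $dK_2$. The operator $\kappa_x\iota_\xi\,dy$ supercommutes with $\iota_\phi$ for $\phi\in(U\oplus K_0)^*$, because $dK_2$ has zero component in $U\oplus K_0$. It supercommutes with multiplication by $\hat b$, because $\hat b\in N_V(G)$. For $\phi\in K_0^*$, the derivation $\iota_\phi$ vanishes on $\Oc_V(G)$. Hence \eqref{eq:Transfer} is a well-defined bimodule map. It commutes with the maps $r_W$, so it is independent of $V$.

To compare two lifts of $K_0$, use the frame $V\oplus K_0\oplus\tilde K_0$ containing both, with corresponding bases $x_i$ and $\tilde x_i$. The operators $r_{K_0}$ and $r_{\tilde K_0}$ commute with $\iota_\xi\,dy$. So the two versions of \eqref{eq:Transfer} are obtained by applying
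\[
\prod_i\kappa_{x_i}\iota_{\tilde x_i^*}\kappa_{\tilde x_i}\qquad\text{and}\qquad\prod_i\kappa_{\tilde x_i}\iota_{x_i^*}\kappa_{x_i}
\]
to $\iota_\xi(dy\cdot\hat z)$. This element involves only the kernel of the map to $K_1$. On that kernel the components in $K_0$ and $\tilde K_0$ sum to zero, so $\iota_{\tilde x_i^*}=-\iota_{x_i^*}$ there. Reversing three anticommuting operators gives a second minus sign, so the two results agree.
\end{proof}

For a general thin inclusion, choose a quasi-isomorphism $g\colon K\to C/G$ with $K$ short, and form $C^g=C\times_{C/G}K$. This complex contains $G$ with quotient $K$, and the projection $p_g\colon C^g\to C$ is a quasi-isomorphism. Define $j^!$ by transporting the transfer for $G\subset C^g$ along $\Det g$ and $(p_g)_*$.

\begin{lemma}\label{lem:Invariance}
The map $j^!$ is independent of $K$ and $g$.
\end{lemma}

\begin{proof}
Precomposing $g$ with an isomorphism of short complexes clearly changes nothing. We check two further moves and then show that these suffice.

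\smallskip
\noindent\textbf{Step 1: homotopy.} Suppose that $g_1-g_0=\partial H+H\partial$. Lift $H$ to a degree one map $\tilde H\colon K\to C$. Then
\[
\alpha(c,k)=\bigl(c+(\partial\tilde H+\tilde H\partial)k,\ k\bigr)
\]
is an isomorphism $C^{g_0}\to C^{g_1}$ inducing the identity on $G$ and on $K$. The maps $p_{g_1}\alpha$ and $p_{g_0}$ are related by the homotopy $(c,k)\mapsto\tilde Hk$, which vanishes on $G$. By Lemma~\ref{lem:Push}, $g_0$ and $g_1$ give the same transfer.

\smallskip
\noindent\textbf{Step 2: stabilization.} Replace $g$ by $g\oplus0\colon K\oplus T\to C/G$ with $T$ elementary. This replaces $C^g$ by $C^g\oplus T$. Use the canonical generator \eqref{eq:Normalization} of $\Det T$. If $T$ lies in degrees $2,1$, then \eqref{eq:Transfer} acquires the additional even operator $\hat z\mapsto\iota_{w^*}(w\hat z)$. This is the identity on lifts $\hat z$ that do not involve $w$. If $T$ lies in degrees $1,0$, then the frame acquires a summand $Rw$, and the functionals $w^*$ on this summand and on $T_1$ agree on $\hat N$. The additional operator is $-\kappa_w\iota_{w^*}=r_{Rw}$, which is the change of frame. In both cases the transfer is unchanged.

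\smallskip
\noindent\textbf{Step 3: the general case.} Given $g\colon K\to C/G$ and $g'\colon K'\to C/G$, choose a quasi-isomorphism $f\colon K\to K'$ with $g'f\simeq g$. Add to $K$ a sum $T$ of elementary complexes, and extend $f$ to a chain map $\bar f\colon K\oplus T\to K'$ that is onto in degrees $1$ and $2$. It is then onto in degree $0$, since it is onto on $H_0$. As $T$ is contractible, $g'\bar f\simeq g\oplus0$.

The kernel $T'$ of $\bar f$ is an acyclic complex of finitely generated stably free modules in degrees $0,1,2$. It is therefore contractible, and $K\oplus T\cong K'\oplus T'$ over $K'$. Moreover, $T'$ is the sum of the identity complexes on $T'_2$ and $T'_0$. After adding more elementary summands to $T$, mapped to zero by $\bar f$, we may assume that these two modules are free. Then $T'$ is a sum of elementary complexes, and Steps 1 and 2 finish the proof.
\end{proof}

\begin{lemma}\label{lem:Properties}
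Let $j\colon G\subset C$ be thin and let $o\in\Det(C/G)$.
\begin{enumerate}
\item Let $\bar\jmath\colon\bar G\subset\bar C$ be an inclusion, and let $f\colon C\to\bar C$ be a map of cospans with $f(G)\subset\bar G$. Suppose that $f|_G\colon G\to\bar G$ is onto on $H_0$ and that $C/G\to\bar C/\bar G$ is a quasi-isomorphism. Then $\bar\jmath$ is thin, $f$ is onto on $H_0$, and
\[
\bar\jmath^{\,!}(o\otimes f_*z)=(f|_G)_*\,j^!(o\otimes z).
\]
\item If $i\colon G'\subset G$ is thin, then so is $ji$. For $o'\in\Det(G/G')$ we have
\[
(ji)^!(o'\otimes o\otimes z)=i^!\bigl(o'\otimes j^!(o\otimes z)\bigr).
\]
\item For any cospan $C'$ that can be glued to $C$ on the indicated side, the inclusions $\id\cup j$ and $j\cup\id$ are thin with quotient $C/G$, and
\begin{align*}
(\id\cup j)^!\bigl(o\otimes\mu(z'\otimes z)\bigr)&=(-1)^{|o||z'|}\mu\bigl(z'\otimes j^!(o\otimes z)\bigr),\\
(j\cup\id)^!\bigl(o\otimes\mu(z\otimes z')\bigr)&=\mu\bigl(j^!(o\otimes z)\otimes z'\bigr).
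\end{align*}
The same formulas hold for direct sums.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Surjectivity on $H_0$ follows from the long exact sequences. A quasi-isomorphism $K\to C/G$ also gives one to $\bar C/\bar G$, so we may assume that both quotients equal $K$. Push the frame and the lift of $K_0$ forward along $f$. The induced map of algebras $\Oc$ commutes with every operator in \eqref{eq:Transfer}.

(2) Choose quasi-isomorphisms $K'\to G/G'$ and $K''\to C/G$ from short complexes. The connecting morphism is represented by a chain map $K''[-1]\to K'$, whose cone $K$ is short. We obtain an exact sequence $0\to K'\to K\to K''\to0$ mapping by quasi-isomorphisms to
\[
0\to G/G'\to C/G'\to C/G\to0.
\]
By pulling back and using (1), we may assume that these two sequences are equal.

Split $K=K'\oplus K''$ as a graded module. Let $V$ be a frame of $G'$, and let $\hat C$ be the preimage of $K_0\oplus K_1$ in $C$. The module $\hat N$ used for $j$ is the quotient of $N_{V\oplus K_0}(\hat C)$ by $dK_2'$. The one used for $i$ is the kernel of the map from $N_{V\oplus K_0}(\hat C)$ to $K_1''$. So all three transfers can be computed in $\Oc_{V\oplus K_0}(\hat C)$, where the composite of $j^!$ and $i^!$ is
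\[
\kappa_{x'}\,\iota_{\xi'}\,dy'\;\kappa_{x''}\,\iota_{\xi''}\,dy''.
\]
Since $K'$ is a subcomplex, $K_1''^*$ vanishes on $dK_2'$, and so $\iota_{\xi''}$ supercommutes with $dy'$. The operator $\kappa_{x''}$ supercommutes with all the others. The composite is therefore
\[
\pm\,\kappa_{x'\wedge x''}\,\iota_{\xi'\wedge\xi''}\,d(y'\wedge y''),
\]
with the Koszul sign of the reordering. This is the sign in the additivity isomorphism.

(3) By naturality of $\mu$ we may assume that $C/G$ is short. The derivations in \eqref{eq:Transfer} vanish on the image of $\Oc_{V'}(C')$, so the formulas follow from the Leibniz rule.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ThreeD}}

\begin{proof}[Proof of Theorem~\ref{thm:ThreeD}]
Collapse each vertical face $M_i\times[0,1]$ of $Y$ onto $M_i$. This is a homotopy equivalence of pairs. Let $C(Y)$ be the normalized chain complex of the collapsed space, relative to the image of $D$, with coefficients in $L$. We have inclusions of cospans
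\[
C(\Sigma_0)\xrightarrow{\ j_0\ }C(Y)\xleftarrow{\ j_1\ }C(\Sigma_1),
\]
and $C(Y)/C(\Sigma_i)$ is canonically homotopy equivalent to $C_*(Y,\Sigma_i\cup D;L)$.

The first condition in \eqref{eq:Admissible} says that $j_0$ is onto on $H_0$. We claim that the second says that $j_1$ is thin. The quotient $C(Y)/C(\Sigma_1)$ is homotopy equivalent to a cellular complex $K$ of finitely generated free modules in degrees $0,\dots,3$. The second condition says that $K_2^*\to K_3^*$ is onto, which certainly holds if $K$ is equivalent to a short complex. Conversely, if it holds then $K_3\to K_2$ is split injective. Cancel $K_3$, and add elementary complexes in degrees $2,1$ to make the stably free module $K_2/K_3$ free. The result is short, which proves the claim.

We can now identify $\lambda(Y)$ with $\Det(C(Y)/C(\Sigma_1))$ and define
\[
\Zb(Y)(o\otimes z)=j_1^!\bigl(o\otimes(j_0)_*z\bigr).
\]
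This is natural for isomorphisms of $Y$ by Lemma~\ref{lem:Properties}(1).

(1) Let $Y'\colon\Sigma_1\Rightarrow\Sigma_2$ have inclusions $j_0'$ and $j_1'$. Let $f$ and $k$ be the inclusions of $C(Y)$ and $C(Y')$ in $C(Y'\bullet Y)$. By excision, $f$ induces a quasi-isomorphism
\[
C(Y)/C(\Sigma_1)\longrightarrow C(Y'\bullet Y)/C(Y').
\]
Its restriction to $C(\Sigma_1)$ is $j_0'$, which is onto on $H_0$. By Lemma~\ref{lem:Properties}(1), $k$ is thin, $f$ is onto on $H_0$, and
\[
(j_0')_*\,j_1^!(o\otimes w)=k^!(o\otimes f_*w).
\]
By Lemma~\ref{lem:Properties}(2), $kj_1'$ is thin. So $Y'\bullet Y$ is admissible, and additivity gives $\lambda(Y')\otimes\lambda(Y)\cong\lambda(Y'\bullet Y)$. Moreover
\begin{align*}
\Zb(Y')\bigl(o'\otimes\Zb(Y)(o\otimes z)\bigr)&=(j_1')^!\bigl(o'\otimes k^!(o\otimes(fj_0)_*z)\bigr)\\
&=(kj_1')^!\bigl(o'\otimes o\otimes(fj_0)_*z\bigr),
\end{align*}
and the last expression is $\Zb(Y'\bullet Y)(o'\otimes o\otimes z)$.

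(2) Let $Y'\colon\Sigma_0'\Rightarrow\Sigma_1'$. By Mayer--Vietoris and Lemma~\ref{lem:Properties}(1), we may replace the complexes of $Y'\circ Y$ and of the surfaces $\Sigma_i'\circ\Sigma_i$ by the corresponding pushouts. The map $j_0'\cup j_0$ is onto on $H_0$, and $\mu$ commutes with pushforwards. Factor the outgoing inclusion as
\[
C(\Sigma_1')\cup C(\Sigma_1)\ \subset\ C(Y')\cup C(\Sigma_1)\ \subset\ C(Y')\cup C(Y).
\]
Parts (2) and (3) of Lemma~\ref{lem:Properties} show that it is thin, identify its determinant line with $\lambda(Y')\otimes\lambda(Y)$, and give the stated formula. The argument for disjoint unions is the same.

(3) Here $j_1$ is a quasi-isomorphism. Taking $K=0$ shows that $j_1^!=(j_1)_*^{-1}$. The retraction of the mapping cylinder onto $\Sigma_1$ is a left inverse of $j_1$, and its composite with $j_0$ is induced by $\psi$.

(4) If $C(Y)$ is acyclic, take $K=0$. Then $\Zb(Y)$ is the isomorphism $\Det C(Y)\cong\Det0=R$. Its value on the generator given by a based cellular complex is, by definition, the Reidemeister torsion, in one of the usual conventions for signs and inverses. If $R$ is a field, take $K=H_*(Y,D;L)$ with zero differential, so that $K_0=0$. Then $d=0$, and $\iota_\xi(dy\cdot1)$ vanishes unless $K=0$.
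\end{proof}

\begin{remark}
Suppose that $\Sigma_0=\Sigma_1=\varnothing$ and that $C(Y)$ is equivalent to a square matrix $\partial\colon K_2\to K_1$. Then \eqref{eq:Transfer} gives $\pm\det\partial$. For a connected balanced sutured manifold, with $D=R_-$ and the tautological local system over $\Z[H_1(Y)]$, this determinant is the graded Euler characteristic of sutured Floer homology, up to $\pm H_1(Y)$, by \cite{FJR}.
\end{remark}

\begin{remark}\label{rem:ManionRutter}
Let $Y$ be a sutured cobordism as in \cite{ManionRutter}, so that the $M_i$ are empty and $D=R^+$. Take $L=R=\Z$ and put $W_i=H_1(\Sigma_i,S^+)$. Factor $j_1$ through $G=C(\Sigma_0)\oplus C(\Sigma_1)$, and model $C(Y)/G$ by a complex $K_2\to K_1$. By Lemma~\ref{lem:Properties}(2), $\Zb(Y)$ sends $\omega\in\wedge^*W_0$ to the contraction of $k\wedge\omega$ with a generator of $\det W_0^*$, where
\[
k=\iota_\xi(dy)\in\wedge^*(W_0\oplus W_1).
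\]
Put $K_2\to K_1$ in Smith normal form. One finds that $k=0$ if $H_1(Y,\Sigma_0\cup\Sigma_1\cup R^+)$ is infinite. Otherwise $\pm k$ is the order of this group times the boundary of a generator of $\det H_2(Y,\Sigma_0\cup\Sigma_1\cup R^+)$. This is the kernel $|K_{Y,\Gamma}|$ of \cite{ManionRutter}. So in this case $\Zb(Y)$ is given by their formula, apart from the convention for placing Koszul signs, and $\lambda(Y)$ resolves their overall sign ambiguity.
\end{remark}

\section{Constraints on further extensions}\label{sec:Constraints}

Part (2) of Proposition~\ref{prop:Constraints} is an instance of the adjunction argument that forces semisimplicity in everywhere-defined extended TQFTs; compare \cite{BDSV}. We take $D=\varnothing$ throughout this section.

\begin{proof}[Proof of Proposition~\ref{prop:Constraints}]
(1) Let $\Sigma\colon\varnothing\to S^1$ and $\Sigma'\colon S^1\to\varnothing$ be annuli, each with one boundary circle in $S_+$ and one in $S_-$. For both of them $\wedge^*H_1(-,S_+)=\Z$, so the tensor product over any ring is a cyclic group. But $\Sigma'\circ\Sigma$ is an annulus with $S_+=\varnothing$, and its group has rank two.

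(2) Let $I$ be the interval, and let $\Delta\colon\varnothing\to I$ and $\Delta^\vee\colon I\to\varnothing$ be disks. Let $u\colon\varnothing\Rightarrow\Delta^\vee\circ\Delta$ be the birth of a disk. Let $v\colon\Delta\circ\Delta^\vee\Rightarrow\id_I$ be the cobordism that joins the two disks by a band. The birth and the band cancel, so
\[
(v\circ1_\Delta)\bullet(1_\Delta\circ u)\colon\Delta\Rightarrow\id_I\circ\Delta
\]
is a mapping cylinder.

Both $\Zb(\Delta)$ and $\Zb(\Delta\circ\Delta^\vee)$ have rank one, with $E$ acting by zero. Any bimodule map from $\Zb(\Delta\circ\Delta^\vee)$ to $\Zb(\id_I)=\Z[E]/(E^2)$ therefore has image in $\Z E$. Such a map becomes zero after tensoring with $\Zb(\Delta)$ over $\Z[E]/(E^2)$. So $v\circ1_\Delta$ acts by zero, and the mapping cylinder does not act invertibly on $\Zb(\Delta)\neq0$.

(3) Suppose that such generators exist. Let $T=\mathbb{R}^2/\Z^2$ and use the origin as a frame, so that $\Zb(T)$ is a line tensored with $\wedge^*H_1(T)$. Let $Y_S$ be the mapping cylinder of the rotation $S$ of order four. By Theorem~\ref{thm:ThreeD}(3) it acts by $\pm\wedge^*S$. Hence $Y_S\bullet Y_S$ acts by $\wedge^*(-\id)$, whichever sign was chosen.

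The solid torus $X\colon T\Rightarrow\varnothing$ is admissible. Its chain complex is modeled by $K_0=K_1=\Z$ with zero differential. By \eqref{eq:Transfer}, $\Zb(X)$ is nonzero and is supported on $\wedge^1H_1(T)$, where $\wedge^*(-\id)$ acts by $-1$. The diffeomorphism $-\id$ of $T$ extends over $X$, so $X\bullet Y_S\bullet Y_S\cong X$. The nonzero map assigned to $X$ thus equals its own negative, a contradiction.
\end{proof}

\end{document}
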